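\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Core partitions into distinct parts and stacks of dominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Straub showed that the number of $(s,ds-1)$-core partitions into distinct
parts satisfies a Fibonacci-like recurrence in $s$. We give a short proof that
uses only the definition of a hook. A partition into distinct parts is a
tiling of a half-line by squares and dominoes, and its hook lengths are
distances in this tiling. When the half-line is folded into levels of length
$s$, the partitions in question become stacks of dominoes in a rectangle with
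one corner removed. The recurrence is then read off from the first column.
\end{abstract}

\section{Introduction}

A \emph{partition} $\lambda$ is a finite, possibly empty, weakly decreasing
sequence of positive integers, called its \emph{parts}. Its \emph{Young
diagram} has a left-justified row of $p$ cells for each part $p$, with the
longest row on top. The \emph{hook length} of a cell is one more than the
number of cells directly to its right or directly below it. We call $\lambda$
\emph{$t$-core} if $t$ is not among its hook lengths, and \emph{$(s,t)$-core}
if neither $s$ nor $t$ is.

For coprime $s$ and $t$, Anderson \cite{anderson} found that there are
$\frac{1}{s+t}\binom{s+t}{s}$ partitions that are $(s,t)$-core. Amdeberhan
\cite{amdeberhan} asked what happens when the parts must be distinct, and
predicted that the answer for $t=s+1$ is the Fibonacci number $F_{s+1}$, where
$F_1=F_2=1$. This was confirmed independently by Xiong \cite{xiong} and by
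Straub, who obtained it from the case $d=1$ of the following result
\cite[Theorem~4.1]{straub}.

\begin{theorem}[Straub]\label{thm:main}
For $d,s\geq1$, let $N_d(s)$ count the $(s,ds-1)$-core partitions into
distinct parts. Then $N_d(1)=1$, $N_d(2)=d$, and
\[
  N_d(s)=N_d(s-1)+dN_d(s-2)\qquad(s\geq3).
\]
\end{theorem}

Several proofs are known. Straub passes from the set of first-column hook
lengths to nested twin-free sets, counts an auxiliary family of these, and
derives the recurrence algebraically. Nath and Sellers \cite{ns} use the abaci
of maximal cores and end with the same algebraic step. Abaci also underlie the
refinements of Paramonov \cite{paramonov} and of Burson, Sisneros-Thiry and
Straub \cite{bss}, as well as Xiong's description by integer vectors
\cite{xiong2}. The shortest proof that we know of is Zaleski's
\cite[Section~2]{zaleski}. Its counting step takes a few lines, but it needs
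Anderson's bijection with the order ideals of a poset, the translation of
distinct parts into a ban on consecutive labels, the shape of the poset, and
identifications with smaller posets that respect the ban.

In all of these arguments, distinctness is a side condition on an encoding of
arbitrary cores, and it has to be carried through each reduction. We instead
encode only the partitions into distinct parts, as tilings by squares and
dominoes. Every tiling occurs, so no side condition is left. The two core
conditions then reduce to the single requirement that the dominoes can be
stacked on a certain board. Cutting columns off this board leaves a board of
the same kind, so neither a poset nor an auxiliary sequence is needed. The
whole argument consists of the proofs of Lemma~\ref{lem:shift},
Theorem~\ref{thm:stack} and Theorem~\ref{thm:main} below, and it invokes no
outside result.

What we offer is a shorter route, not a new correspondence. Up to reversal and
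a convention for the last tile, our tilings are the compositions with which
Straub \cite[Section~3]{straub} counts partitions by their largest hook
length. We use them to read off \emph{all} hook lengths. The centers of the
dominoes turn out to be the first-column hook lengths. Thus
Lemma~\ref{lem:shift} is the classical abacus criterion
\cite[Section~2.7]{jk} in the case of distinct parts, and our piles of dominoes
are the occupied runners of the abacus. The clash between two adjacent
positions, which bounds the height of the piles, appears in
\cite{xiong,ns,xiong2,bss}. Running the recursion from the left is Zaleski's
idea.

\section{Hook lengths in a tiling}\label{sec:tiling}

Given a partition $\lambda$ into distinct parts, tile the half-line
$[0,\infty)$ from left to right by intervals $T_1,T_2,\ldots$, as follows. If
$j$ is a part of $\lambda$, then $T_j$ has length $2$ and is called a
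\emph{domino}. Otherwise, it has length $1$ and is called a \emph{square}.
Every tiling with finitely many dominoes arises from exactly one $\lambda$.

We say that the domino $[m-1,m+1]$ is \emph{at} its center $m$. Each
nonnegative integer is either the left end of a tile or the center of a
domino, and never both. In particular, there is no domino at $0$.

\begin{lemma}\label{lem:shift}
Let $t\geq0$. A partition into distinct parts is $t$-core if and only if, for
every domino at a point $m\geq t$, there is a domino at $m-t$.
\end{lemma}

\begin{proof}
Take the $j$th cell in the row of length $p$. It has $p-j$ cells to its right,
and one cell below it for each part among $j,\ldots,p-1$. Its hook length is
therefore
\[
  |T_j|+|T_{j+1}|+\cdots+|T_{p-1}|+1,
\]
the distance from the left end of $T_j$ to the center of the domino $T_p$.
Hence $t$ is a hook length exactly when there is a domino at some $m$ such that
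$m-t$ is the left end of a tile. The latter means that $m\geq t$ and there is
no domino at $m-t$.
\end{proof}

\begin{example}
The tiling of $(4,3,1)$ starts with $[0,2]$, $[2,3]$, $[3,5]$, $[5,7]$. The
domino $T_4$ is at $6$, and its distances from the left ends $0,2,3,5$ are
$6,4,3,1$. These are the hook lengths in the top row.
\end{example}

\section{Stacking the dominoes}\label{sec:stack}

Cut the half-line at the multiples of $s$, and place each piece on top of the
preceding one, drawing the pieces as \emph{levels} of height $1$. The point
$x+s$ now lies directly above $x$. The segment $[0,ds-1]$ becomes a board
$B_d(s)$, namely a rectangle of width $s$ and height $d$ without its top right
unit square.

A \emph{stacking} on a board is a set of non-overlapping horizontal dominoes
within it, each of which lies in the bottom level or exactly on top of another
one. In other words, it consists of vertical piles of dominoes standing on the
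floor, no two of which share a column.

\begin{example}
The partition $(7,6,4,3,1)$ gives the following stacking on $B_3(5)$. The tile
$T_j$ is labeled $j$, so the parts are the labels of the dominoes.
\begin{center}
\begin{tikzpicture}[scale=0.6]
  \foreach \x/\y/\n in {0/0/1,3/0/3,0/1/4,3/1/6,0/2/7}
    {\draw[fill=black!15] (\x,\y) rectangle ++(2,1);
     \node at (\x+1,\y+0.5) {$\n$};}
  \foreach \x/\y/\n in {2/0/2,2/1/5,2/2/8,3/2/9}
    {\draw (\x,\y) rectangle ++(1,1);
     \node at (\x+0.5,\y+0.5) {$\n$};}
\end{tikzpicture}
\end{center}
\end{example}

\begin{theorem}\label{thm:stack}
A partition into distinct parts is $(s,ds-1)$-core if and only if its dominoes
form a stacking on $B_d(s)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:shift}, the partition is $s$-core exactly when no domino is
cut in two and every domino above the bottom level has another directly
beneath it. Indeed, a domino at a multiple of $s$ would force one at $0$.

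It remains to show that such a partition is $(ds-1)$-core exactly when its
dominoes fit on the board, that is, when none is at a point $m\geq ds-1$. If
none is, the condition of Lemma~\ref{lem:shift} for $t=ds-1$ holds vacuously.
Conversely, in a $(ds-1)$-core, a domino at $m\geq ds-1$ forces one at
$m-ds+1$. This center is positive, so $m\geq ds$, and descending $d$ levels
from $m$ gives a domino at $m-ds$ as well. These two dominoes overlap, which
is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Filling the rest of the half-line with squares turns any stacking into a
tiling. So, by Theorem~\ref{thm:stack}, $N_d(s)$ is the number of stackings on
$B_d(s)$. No domino fits on $B_d(1)$, and $B_d(2)$ holds a single pile of
height $0,1,\ldots,d-1$. Thus $N_d(1)=1$ and $N_d(2)=d$.

For $s\geq3$, the first two columns have full height $d$. Either the first
column contains no domino, and the rest is an arbitrary stacking on
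$B_d(s-1)$, or the first two columns hold a pile of height $1,2,\ldots,d$, and
the rest is an arbitrary stacking on $B_d(s-2)$. Hence
$N_d(s)=N_d(s-1)+dN_d(s-2)$.
\end{proof}

\begin{example}
The board $B_1(s+1)$ is a strip of length $s$. Its $F_{s+1}$ tilings give the
$(s,s+1)$-core partitions into distinct parts, as Amdeberhan predicted.
\end{example}

\begin{example}
The eight stackings on $B_2(4)$ are listed below by the lengths of their
tiles, with a bar between the two levels. Next to each is its $(4,7)$-core
partition. The two halves of the table illustrate $N_2(4)=N_2(3)+2N_2(2)$.
\[
\begin{array}{|l|l||l|l|}
  \hline
  \multicolumn{2}{|c||}{\text{no domino in column }1} &
  \multicolumn{2}{c|}{\text{a pile in columns }1,2}\\
  \hline
  1111\mid111 & ()    & 211\mid111 & (1)\\
  121\mid111  & (2)   & 211\mid21  & (4,1)\\
  121\mid12   & (5,2) & 22\mid111  & (2,1)\\
  112\mid111  & (3)   & 22\mid21   & (3,2,1)\\
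  \hline
\end{array}
\]
\end{example}

\section{A generalization}

Restoring the missing corner gives the companion result of Nath and Sellers
\cite{ns} for $(s,ds+1)$-core partitions. Counting dominoes gives the
refinement by the number of parts found in \cite{paramonov,bss}.

\begin{theorem}
Fix $d\geq1$, and let $f_s^{\pm}$ be the sum of $q^{\ell(\lambda)}$ over the
$(s,ds\pm1)$-core partitions $\lambda$ into distinct parts, where
$\ell(\lambda)$ is the number of parts. Then $f_1^{\pm}=1$,
$f_2^-=1+q+\cdots+q^{d-1}$, $f_2^+=1+q+\cdots+q^d$, and
\[
  f_s^{\pm}=f_{s-1}^{\pm}+(q+q^2+\cdots+q^d)f_{s-2}^{\pm}\qquad(s\geq3).
\]
\end{theorem}

\begin{proof}
In an $(s,ds+1)$-core, a domino at $m\geq ds+1$ would force overlapping
dominoes at $m-ds-1$ and $m-ds$. Conversely, if there is no domino at any such
$m$, the condition of Lemma~\ref{lem:shift} for $t=ds+1$ is vacuous. So the
$(s,ds+1)$-core partitions into distinct parts correspond to the stackings on
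the full rectangle of width $s$ and height $d$. For either sign, a pile of
height $h$ accounts for $h$ parts. The count in the proof of
Theorem~\ref{thm:main} now applies, with weight $q^h$ for such a pile. The only
difference is that the full rectangle of width $2$ also admits a pile of
height $d$.
\end{proof}

\section{Conclusion}

In terms of dominoes, the terms $N_d(s-1)$ and $dN_d(s-2)$ correspond to an
empty column and to a pile of one of $d$ heights, and the initial value
$N_d(2)=d$ records the missing corner. Lemma~\ref{lem:shift} holds for every
$t$, but for $t\not\equiv\pm1\pmod s$ it ties together the heights of
different piles. The largest size and number of parts for general coprime $s$
and $t$ were recently determined by Aydemir \cite{aydemir}. We do not know
whether stackings can help with the corresponding enumeration, which was asked
for in \cite{straub}.

\end{document}
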